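\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{a4wide}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\def\R{\mathbb R}
\def\B{\mathbb B}
\def\Hn{\mathbb H^n}
\def\cR{\mathcal R}
\def\al{\alpha}
\def\om{\omega}
\def\lam{\lambda}
\def\na{\nabla}
\def\dV{\,d\mathrm{Vol}_g}

\numberwithin{equation}{section}

\title{A short proof of the improved Moser--Trudinger inequalities\\ in the hyperbolic space $\mathbb H^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\renewcommand{\thefootnote}{}
\footnotetext{2020 \emph{Mathematics Subject Classification}: 26D10, 46E35}
\footnotetext{\emph{Key words and phrases}: Moser--Trudinger inequality, hyperbolic space, Poincar\'e inequality, exact growth}
\renewcommand{\thefootnote}{\arabic{footnote}}

\begin{abstract}
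We give a short proof of V.~H.~Nguyen's theorem that the sharp Moser--Trudinger inequality in $\Hn$, $n\geq2$, holds under the constraint
\[
\int_{\Hn}|\na_g u|_g^n\dV-\lam\int_{\Hn}|u|^n\dV\leq1,\qquad 0\leq\lam<\Big(\frac{n-1}n\Big)^n,
\]
and of his inequality with exact growth for $\lam=(\frac{n-1}n)^n$. We show that a non-increasing radial function obeying the constraint satisfies $u^{\frac n{n-1}}\leq v^{\frac n{n-1}}+C$ pointwise, for an explicit function $v$ of Dirichlet norm at most one. This takes only integration by parts and the inequalities of Young, Jensen and H\"older. Both theorems then follow from Moser's inequality on a ball. The comparison of hyperbolic and Euclidean rearrangements and the sharp inequalities on the whole of $\R^n$, on which the original proof rests, are not needed.
\end{abstract}

\section{Introduction}

Let $n\geq2$, let $\om_{n-1}$ be the area of the unit sphere of $\R^n$, and put
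\[
p=\frac n{n-1},\qquad \al_n=n\,\om_{n-1}^{\frac1{n-1}},\qquad \Phi_n(s)=\sum_{j\geq n-1}\frac{s^j}{j!}.
\]
The letter $C$ stands for positive constants that depend only on $n$. Moser's sharp form \cite{Moser} of Trudinger's inequality \cite{Trudinger} says that, for every ball $B\subset\R^n$,
\begin{equation}\label{eq:Moser}
\int_B e^{\al_n|w|^p}dx\leq C|B|\qquad\text{if } w\in W_0^{1,n}(B)\text{ and }\|\na w\|_n\leq1.
\end{equation}
In the plane, Tintarev \cite{Tintarev} showed that the integral stays bounded when a suitable lower order term is subtracted from the Dirichlet integral. On the whole of $\R^n$ there are two sharp substitutes for \eqref{eq:Moser}. Ruf \cite{Ruf} and Li and Ruf \cite{LiRuf} constrain the full Sobolev norm (see also Lam and Lu \cite{LamLu}). Ibrahim, Masmoudi and Nakanishi \cite{IMN} and Masmoudi and Sani \cite{MSani} keep the Dirichlet norm and divide the integrand by $(1+|w|)^p$; this is the inequality with exact growth.

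Our subject is the hyperbolic space $\Hn$, with metric $g$ and $L^n$ norm $\|\cdot\|_{n,g}$. The analogue of \eqref{eq:Moser} in $\Hn$ is due to Mancini and Sandeep \cite{MS} for $n=2$. For general $n$ we refer to Mancini, Sandeep and Tintarev \cite{MST}, where one also finds the sharp Poincar\'e inequality
\begin{equation}\label{eq:Poincare}
Q(u):=\|\na_gu\|_{n,g}^n-\Lambda\|u\|_{n,g}^n\geq0,\qquad \Lambda=\Big(\frac{n-1}n\Big)^n.
\end{equation}
Nguyen \cite{Nguyen} obtained an improvement of Tintarev's type for all $\lam<\Lambda$. The purpose of this note is to give it a simpler proof.

\begin{theorem}[Nguyen]\label{Main}
Let $n\geq2$ and $0\leq\lam<\Lambda$. If $u\in W^{1,n}(\Hn)$ and $\|\na_gu\|_{n,g}^n-\lam\|u\|_{n,g}^n\leq1$, then
\[
\int_{\Hn}\Phi_n(\al_n|u|^p)\dV\leq\frac C{\Lambda-\lam}.
\]
\end{theorem}

The argument also covers the second result of \cite{Nguyen}. It concerns the endpoint $\lam=\Lambda$ and strengthens an inequality of Lu and Tang \cite{LuTang}.

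\begin{theorem}[Nguyen]\label{Exact}
Let $n\geq2$. If $u\in W^{1,n}(\Hn)$ and $Q(u)\leq1$, then
\begin{equation}\label{eq:exact}
\int_{\Hn}\frac{\Phi_n(\al_n|u|^p)}{(1+|u|)^p}\dV\leq C\|u\|_{n,g}^n.
\end{equation}
No such bound holds with a number $\al>\al_n$ in place of $\al_n$, or with a power $q<p$ in the denominator.
\end{theorem}

The proof in \cite{Nguyen} rearranges $u$ both in $\Hn$ and in $\R^n$. It compares the two Dirichlet integrals through an estimate for the volume of geodesic balls and a one-dimensional Hardy inequality. It then quotes the Li--Ruf inequality for Theorem \ref{Main} and the Masmoudi--Sani inequality for Theorem \ref{Exact}.

Theorem \ref{Main} can also be deduced from the Hardy--Moser--Trudinger inequality, which Wang and Ye \cite{WY} proved for $n=2$ by blow-up analysis. For $n\geq3$, Nguyen \cite{NguyenHMT} proved that inequality by transplanting the Green function of a quasilinear operator. Liang, Lu, Wang and Yang \cite{LLWY} reduced it to a weighted Moser--Trudinger inequality on $\R^n$, and Do, Ganguly, Lam and Lu \cite{DGLL} recently gave a version of this reduction that works in the same way for all $n\geq3$.

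We transplant nothing. We split $u$ into a bounded function and a function of small Dirichlet norm, and obtain a pointwise bound. Let $\cR$ be the class of non-negative, bounded, compactly supported functions in $W^{1,n}(\Hn)$ that are radial and non-increasing.

\begin{theorem}\label{Pointwise}
Let $n\geq2$. There is a constant $A=A(n)$ with the following property. For every $u\in\cR$ with $Q(u)\leq1$ there is $v\in\cR$ such that
\[
\|\na_gv\|_{n,g}\leq1,\qquad v\leq2u,\qquad u^p\leq v^p+A.
\]
\end{theorem}

Thus subtracting $\Lambda\|u\|_{n,g}^n$ from the Dirichlet integral costs only the factor $e^{\al_nA}$ in the exponential, and Theorem \ref{Main} follows from \eqref{eq:Moser} in a few lines. Theorem \ref{Exact} follows by applying \eqref{eq:Moser} to three truncations of $v$. The only results we quote are \eqref{eq:Moser} and the basic properties of rearrangement, and all dimensions are treated alike.

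Several ingredients are borrowed. Step 1 below is the usual integration by parts proof of a Hardy inequality, and we claim no novelty for it. Lower bounds for $Q$ with a weighted $L^n$ remainder appear in \cite[Lemma 2.2]{LLWY}, and the weight in \cite[Section 7]{DGLL} is ours written in the variable $\sinh\rho$. Paying for an additive constant with unused energy, as in Step 3, is a device of \cite{Ruf,LiRuf,LamLu}. The separate treatment of a fixed ball and its exterior follows \cite{MST}, and cutting a function where a fixed fraction of its energy has been spent comes from \cite{IMN}. What seems to be new is the splitting in Step 2, which gives Theorem \ref{Pointwise}, and the choice of truncations in Lemma \ref{truncation}.

Section 2 fixes notation and reduces the problem to the class $\cR$. Section 3 contains the proofs; that of Theorem \ref{Main} is complete at the end of Section 3.2.

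\section{Preliminaries}

\subsection{The ball model of the hyperbolic space}

We realize $\Hn$ as the unit ball $\B^n\subset\R^n$ with the metric $g=4(1-|x|^2)^{-2}|dx|^2$. Then
\begin{equation}\label{eq:model}
d\mathrm{Vol}_g=\Big(\frac2{1-|x|^2}\Big)^ndx,\qquad \|\na_gu\|_{n,g}=\|\na u\|_n,
\end{equation}
and $W^{1,n}(\Hn)$, the completion of $C_0^\infty(\B^n)$ in this norm, is $W_0^{1,n}(\B^n)$. Let $\rho$ be the geodesic distance to the origin. For a radial function we write $u(t)$ for its value on $\{\rho=t\}$. In polar coordinates,
\[
\|u\|_{n,g}^n=\int_0^\infty|u|^nd\mu,\qquad \|\na u\|_n^n=\int_0^\infty|u'|^nd\mu,\qquad d\mu=\om_{n-1}\sinh^{n-1}t\,dt.
\]
If $u\in\cR$, then $t\mapsto u(t)$ is locally absolutely continuous on $(0,\infty)$, monotone and bounded. It is therefore absolutely continuous on $[0,\infty)$.

\subsection{Rearrangement}

For $u\in C_0^\infty(\B^n)$, let $u^\sharp$ be the radial non-increasing function that is equimeasurable with $|u|$ for $\mathrm{Vol}_g$. Then $\int F(u^\sharp)\dV=\int F(|u|)\dV$ for every Borel function $F\geq0$ with $F(0)=0$. By the P\'olya--Szeg\H o principle in $\Hn$ (see \cite{Baernstein}), $u^\sharp\in\cR$ and $\|\na u^\sharp\|_n\leq\|\na u\|_n$.

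It is therefore enough to prove the bounds of Theorems \ref{Main} and \ref{Exact} for $u\in\cR$. Rearrangement extends them to $C_0^\infty(\B^n)$. A general admissible $u$ is the limit, in $W^{1,n}(\Hn)$ and almost everywhere, of functions in $C_0^\infty(\B^n)$. These become admissible after multiplication by factors tending to $1$, and Fatou's lemma applies.

\section{Proof of the main results}

\subsection{Proof of Theorem \ref{Pointwise}}

Let $u\in\cR$. Put $c=\frac{n-1}n$, so that $\Lambda=c^n$, and $a(t)=\tanh^nt$.

\medskip
\noindent\emph{Step 1: a weighted Poincar\'e inequality.} We have
\[
(\tanh t\,\sinh^{n-1}t)'=(n-1+\cosh^{-2}t)\sinh^{n-1}t.
\]
Integration by parts and Young's inequality $nX^{n-1}Y\leq(n-1)X^n+Y^n$ give
\begin{align*}
c^{n-1}\int_0^\infty(n-1+\cosh^{-2}t)\,u^nd\mu&=n\int_0^\infty(cu)^{n-1}|u'|\tanh t\,d\mu\\
&\leq(n-1)c^n\int_0^\infty u^nd\mu+\int_0^\infty a|u'|^nd\mu.
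\end{align*}
Since $(n-1)(c^{n-1}-c^n)=\Lambda$, this reads
\begin{equation}\label{eq:weighted}
\int_0^\infty(1-a)|u'|^nd\mu+c^{n-1}\int_0^\infty\frac{u^n}{\cosh^2t}\,d\mu\leq Q(u).
\end{equation}
In particular $Q(u)\geq0$, which by rearrangement also proves \eqref{eq:Poincare}.

\medskip
\noindent\emph{Step 2: the splitting.} Define
\[
f(t)=\int_t^\infty(1-a)|u'|\,ds,\qquad m=\int_0^\infty a|u'|\,ds=\int_0^\infty u\,a'\,ds.
\]
Then $f\in\cR$ and $f\leq u\leq f+m$. The two terms on the left of \eqref{eq:weighted} control $f$ and $m$ respectively. Indeed, $|f'|^n\leq(1-a)|u'|^n$. Also $a'\,dt$ is a probability measure on $(0,\infty)$ and $a'\leq n\sinh^{n-1}t\,\cosh^{-2}t$, so Jensen's inequality gives
\[
m^n\leq\int_0^\infty u^na'\,dt\leq\frac n{\om_{n-1}}\int_0^\infty\frac{u^n}{\cosh^2t}\,d\mu.
\]
With $\kappa=c^{n-1}\om_{n-1}/(2n)$ we conclude that
\begin{equation}\label{eq:split}
\|\na f\|_n^n+2\kappa m^n\leq Q(u).
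\end{equation}

\medskip
\noindent\emph{Step 3: normalization.} Suppose $Q(u)\leq1$, and put $\delta=\kappa m^n$. By \eqref{eq:split}, $\delta\leq\frac12$, and $v=(1-\delta)^{-1/n}f$ satisfies $\|\na v\|_n\leq1$ and $v\leq2u$. By H\"older's inequality for a sum of two terms,
\[
u\leq f+m=(1-\delta)^{\frac1n}\,v+\delta^{\frac1n}\,\kappa^{-\frac1n}\leq\big(v^p+\kappa^{-\frac pn}\big)^{\frac1p}.
\]
This is the assertion, with $A=\kappa^{-p/n}$. \qed

\subsection{Proof of Theorem \ref{Main}}

Let $u\in\cR$ satisfy $Q(u)\leq1$, and take $v$ from Theorem \ref{Pointwise}. Moser's inequality \eqref{eq:Moser} on $\B^n$ gives
\begin{equation}\label{eq:HMT}
\int_{\B^n}e^{\al_nu^p}dx\leq e^{\al_nA}\int_{\B^n}e^{\al_nv^p}dx\leq C.
\end{equation}
As $u$ is non-increasing, it follows that $u\leq T$ for $|x|\geq\frac12$, with $T=T(n)$. By \eqref{eq:model} and the inequality $\Phi_n(s)\leq s^{n-1}e^s$,
\begin{equation}\label{eq:two}
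d\mathrm{Vol}_g\leq(8/3)^ndx\quad\text{on }\{u>T\},\qquad \Phi_n(\al_nu^p)\leq Cu^n\quad\text{on }\{u\leq T\}.
\end{equation}
From \eqref{eq:HMT} and \eqref{eq:two} we get
\[
\int_{\Hn}\Phi_n(\al_nu^p)\dV\leq C+C\|u\|_{n,g}^n.
\]
The hypothesis of Theorem \ref{Main} is $Q(u)+(\Lambda-\lam)\|u\|_{n,g}^n\leq1$. Both terms are non-negative, so $Q(u)\leq1$ and $\|u\|_{n,g}^n\leq(\Lambda-\lam)^{-1}$. Since $\Lambda-\lam<1$, the theorem follows. \qed

\medskip
We note that \eqref{eq:HMT} is the Hardy--Moser--Trudinger inequality of \cite{WY,NguyenHMT,LLWY} for $u\in\cR$. The general case of that inequality reduces to this one by rearrangement \cite[Section 2.1]{NguyenHMT}.

\subsection{Proof of Theorem \ref{Exact}}

The next lemma is a special case of the Euclidean inequality with exact growth \cite{IMN,MSani}, which \cite{Nguyen} quotes. We derive it from \eqref{eq:Moser}. An earlier derivation in the plane needs in addition an exponential radial Sobolev inequality; see the discussion in \cite[Appendix C]{IMNS}.

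\begin{lemma}\label{truncation}
Let $K=(1-2^{-1/n})^{-1}$. If $v\in\cR$ and $\|\na v\|_n\leq1$, then
\[
\int_{\{v\geq K\}}v^{-p}e^{\al_nv^p}dx\leq C\int_{\B^n}v^ndx.
\]
\end{lemma}

\begin{proof}
The function $E(s)=\int_{\{v>s\}}|\na v|^ndx$ is continuous, because $\na v=0$ almost everywhere on each level set, and it vanishes for large $s$. Let $M$ be the least $s\geq1$ with $E(s)\leq\frac12$. Either $M=1$ or $E(M)=\frac12$, so $E(1)-E(M)\leq\frac12$. Put $\ell=M^{1-p}\leq1$. Then each of
\[
w_1=2^{\frac1n}(\min\{v,M\}-1)_+,\qquad w_2=2^{\frac1n}(v-M)_+,\qquad w_3=(v-\ell)_+
\]
has Dirichlet norm at most $1$.

By the choice of $K$, we have $v\leq w_1$ on $\{K\leq v\leq M\}$ and $v\leq w_2$ on $\{v\geq KM\}$. On both sets $v^{-p}\leq1$. By \eqref{eq:Moser} on the ball $\{v>1\}$, they contribute at most $C|\{v>1\}|\leq C\int v^ndx$.

On the remaining set $\{M<v<KM\}$ we have
\[
v^p\leq w_3^p+p\,\ell\,v^{p-1}\leq w_3^p+pK^{p-1},\qquad v^{-p}\leq M^{-p}=\ell^n.
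\]
By \eqref{eq:Moser} on the ball $\{v>\ell\}$, this set contributes at most $C\ell^n|\{v>\ell\}|\leq C\int v^ndx$.
\end{proof}

Now let $u\in\cR$ with $Q(u)\leq1$, and let $v$ and $T$ be as in Section 3.2. Enlarge $T$ so that $T^p\geq K^p+A$; then \eqref{eq:two} still holds, and $v\geq K$ on $\{u>T\}$. Using \eqref{eq:two}, Theorem \ref{Pointwise} and Lemma \ref{truncation}, we find
\[
\int_{\Hn}\frac{\Phi_n(\al_nu^p)}{(1+u)^p}\dV\leq C\|u\|_{n,g}^n+C\int_{\{v\geq K\}}v^{-p}e^{\al_nv^p}dx\leq C\|u\|_{n,g}^n+C\int_{\B^n}v^ndx.
\]
Since $v^ndx\leq2^nu^ndx\leq u^n\dV$, this proves \eqref{eq:exact}.

For sharpness we use Moser's functions \cite{Moser},
\[
u_k(x)=(\om_{n-1}k)^{-\frac1n}\min\Big\{k,\Big(\ln\frac1{2|x|}\Big)_+\Big\}.
\]
They satisfy $Q(u_k)\leq\|\na u_k\|_n^n=1$ and $\|u_k\|_{n,g}^n\leq C/k$, and $\al_nu_k^p=nk$ for $|x|\leq e^{-k}/2$. Fix $\al\geq\al_n$ and $q\in\R$. Integrating over this small ball only, we get for large $k$
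\[
\frac1{\|u_k\|_{n,g}^n}\int_{\Hn}\frac{\Phi_n(\al u_k^p)}{(1+u_k)^q}\dV\geq\gamma\,k^{1-\frac qp}\,e^{nk(\frac\al{\al_n}-1)},
\]
where $\gamma>0$ does not depend on $k$. The right side is unbounded if $\al>\al_n$, and also if $\al=\al_n$ and $q<p$. \qed

\subsection{A remark on the comparison of rearrangements}

The third theorem of \cite{Nguyen} was not used above, but Step 1 gives a short proof of it as well. Let $u\in\cR$ and $V(t)=n\int_0^t\sinh^{n-1}s\,ds$. The Euclidean rearrangement of $u$ is the function $U$ on $\R^n$ with $U(x)=u(t)$ when $|x|^n=V(t)$. The assertion is that
\begin{equation}\label{eq:comparison}
\int_{\R^n}|\na U|^ndx\leq Q(u).
\end{equation}

Write $S=\sinh t$ and $\eta=V/S^{n-1}$. The left side of \eqref{eq:comparison} equals $\int_0^\infty(\eta/S)^{n-1}|u'|^nd\mu$. Since $(c\eta S^{n-1})'=(n-1)S^{n-1}$, Step 1 with $c\eta$ in place of $\tanh t$ gives $\Lambda\|u\|_{n,g}^n\leq\int_0^\infty(c\eta)^n|u'|^nd\mu$. So it suffices to check that
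\begin{equation}\label{eq:profile}
(\eta/S)^{n-1}+(c\eta)^n\leq1,
\end{equation}
which is the volume estimate \cite[Lemma 3.1]{Nguyen}. For $n=2$ we have $\eta=2\tanh(t/2)$, and equality holds. For $n\geq3$, H\"older's inequality $(1+c^2y^2)^3\leq(1+c^3y^2)^2(1+y^2)$ yields
\[
V=\int_0^S\frac{ny^{n-1}}{(1+y^2)^{1/2}}\,dy\leq\int_0^S\frac{ny^{n-1}(1+c^3y^2)}{(1+c^2y^2)^{3/2}}\,dy=\frac{S^n}{(1+c^2S^2)^{1/2}}.
\]
This says that $(\eta/S)^2+(c\eta)^2\leq1$, which implies \eqref{eq:profile}. Finally, \eqref{eq:comparison} extends to every non-negative, radial, non-increasing $u\in W^{1,n}(\Hn)$: apply it to $\min\{(u-1/k)_+,k\}$ and let $k\to\infty$.

\end{document}
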